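\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textit{\roman*.)},itemsep=2pt}

\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\VE}{\operatorname{VE}}
\newcommand{\hkr}{\operatorname{hkr}}
\newcommand{\Op}{\operatorname{Op}^{\nabla}}
\newcommand{\HC}{\mathrm{HC}_{\mathrm{diff}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cr}{\overline{C}}
\newcommand{\Sr}{\overline{S}}
\newcommand{\M}{\mathcal{M}}

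\title{A Straight Line Homotopy for the\\ Hochschild--Kostant--Rosenberg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dippell, Esposito, Schnitzer and Waldmann showed that a torsion-free covariant derivative makes the Hochschild--Kostant--Rosenberg map of a manifold part of a deformation retract with an explicit global homotopy. We give a short proof of this theorem. Symbols of normalized Hochschild cochains are the translation invariant noncommutative differential forms on the cotangent spaces, and multivectors are the translation invariant ordinary forms. The homotopy is the integral along the straight line joining the coordinates of these two algebras. The same argument covers every module over a commutative $\mathbb{Q}$-algebra and every comodule of coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

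The deformations of an associative algebra are governed by its Hochschild complex \cite{Ger64}. For algebras of functions, the cohomology of this complex consists of the multivector fields. This is the theorem of Hochschild, Kostant and Rosenberg \cite{HKR62}, whose version for multidifferential cochains on a smooth manifold $M$ goes back to Vey \cite{Vey75}, see also \cite{CGD80}.

Order by order constructions, such as those of star products, call for more: a rule which produces primitives and respects symmetries. Dippell, Esposito, Schnitzer and Waldmann \cite{DESW24} found such a rule. Their main theorem associates to every torsion-free covariant derivative $\nabla$ an explicit deformation retract
\begin{equation}\label{eq:intro}
\begin{tikzcd}[column sep=large]
\Lambda^\bullet\Gamma^\infty(TM) \arrow[r,"\hkr",shift left=3pt]
& \HC^\bullet(M) \arrow[l,"\hkr^{-1}_\nabla",shift left=3pt]
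\arrow[loop right,"\Theta^\nabla"]
\end{tikzcd}
\end{equation}
A symbol calculus reduces this to an algebraic statement: the coalgebra complex of the symmetric algebra of a module $V$ retracts naturally onto $\Lambda V$. To prove it, they contract the rows and the columns of a van Est double complex, apply the homological perturbation lemma to each, and compose the results. Two further perturbations take care of coefficients.

Other routes to the algebraic statement are known, at least for vector spaces. One can compare the bar and Koszul resolutions, see \cite[Thm.~XVIII.7.1]{Kas95}, and explicit homotopies were worked out in \cite{Hal01,BGHHW05}. De~Wilde and Lecomte \cite{DL95}, and after them Getzler \cite{Get24}, write down an operator, compute its commutator with the differential, and invert this commutator on a complement of $\Lambda V$. Drinfeld \cite{Dri90} identifies the multilinear cochains with the cochains of a cube relative to its boundary, see also \cite{SW11}. Together with Maschke's theorem this yields a natural homotopy, though not a formula. Closest to the present note is a construction of Guichardet \cite{Gui80}, recalled by Vergne in \cite[Sect.~1]{Ver11}. It treats cochains as translation invariant polynomials, turns polynomials into differential forms, and integrates these over affine simplices. Stokes' theorem makes this a cochain map, and a homotopy to the identity is constructed in a separate combinatorial step.

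\medskip
\emph{Our purpose is to prove the theorem of \cite{DESW24} in such a way that the homotopy formula holds by construction.}
\medskip

The argument has three steps.
\begin{enumerate}
\item We think of $V$ as the linear coordinates on an affine space. Let $\Omega$ be the algebra of ordinary polynomial differential forms and $A$ the algebra of noncommutative ones, with projection $\pi\colon A\to\Omega$. The translation invariant elements are the multivectors in the first case and the normalized cochains in the second.
\item Averaging a product of coordinates and their differentials over all orderings gives a cochain map $\sigma\colon\Omega\to A$. On multivectors this is the usual antisymmetrization.
\item Every coordinate has two copies in $\Omega\otimes A$. The straight line between them commutes with translations, because $(1-t)+t=1$. Integrating along it and multiplying out gives a homotopy from $\sigma\pi$ to the identity, which therefore restricts to the invariant elements.
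\end{enumerate}

The gain over the earlier explicit proofs is that no homotopy has to be found first and verified afterwards. The homotopy formula is the fundamental theorem of calculus for polynomials in $t$, composed with two cochain maps. No exact resolution, double complex or perturbation lemma is used, no operator is inverted or defined recursively, and no simplices occur. Coefficients need no new construction either: one tensors with the comodule before taking invariants.

The ingredients all have a history. The description of cochains by invariant polynomials is the one used by Guichardet, and its interpretation by noncommutative forms is standard, see \cite{CQ95,Wor89}. Symmetrization as a cochain map into a noncommutative differential algebra is borrowed from Alekseev and Meinrenken \cite[Sect.~2]{AM05}, and the straight line is the transgression argument of Chern--Weil theory. Our contribution is their combination into a proof of \eqref{eq:intro}, which we have not found in the literature.

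The two cochain maps we obtain in \eqref{eq:intro} are exactly those of \cite{DESW24}. The homotopy is given by a different formula. Like theirs it is explicit, linear over the functions, local, and equivariant under all symmetries of $\nabla$.

Part~\ref{part:algebra} is algebraic. Section~\ref{sec:forms} contains the standard background, Section~\ref{sec:line} the construction of the homotopy, and Section~\ref{sec:coeff} coefficients and functoriality. Part~\ref{part:geometry} sets up the symbol calculus in Section~\ref{sec:symbols} and deduces \eqref{eq:intro} as Theorem~\ref{thm:HKR}. Appendix~\ref{sec:closed}, which the proof does not use, expands the homotopy as a finite sum.

\part{Coalgebra Cohomology and Differential Forms}\label{part:algebra}

In this part $R$ is a commutative unital ring containing $\mathbb{Q}$, and $V$ is an arbitrary $R$-module. Tensor products are taken over $R$ and follow the Koszul sign rule. Differential graded (dg) algebras are associative and unital. A \emph{deformation retract} of a complex $(C,\delta)$ onto a complex $B$ is a triple $(i,p,h)$, where $i\colon B\to C$ and $p\colon C\to B$ are cochain maps, $h\colon C\to C$ has degree $-1$, and
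\[
pi=\id,\qquad \delta h+h\delta=\id-ip.
\]

\section{Cochains as Invariant Differential Forms}\label{sec:forms}

The three lemmas of this section are classical. We include their short proofs.

\subsection{The Coalgebra Complex}

Let $S$ be the symmetric algebra of $V$, with product $\vee$ and unit $\one$. We write $S=R\one\oplus\Sr$, where $\Sr$ is the part of positive degree, and denote the projections onto $\Sr$ and $V$ by $\pr_+$ and $\pr_V$.

Elements of $S^{\otimes k}$ will be written as polynomials $X(x_1,\dots,x_k)$, where $v(x_i)$ is the copy of $v\in V$ in the $i$-th factor. Substituting rational linear combinations for the variables means applying the algebra morphism given by the rule $v(ax+by)=a\,v(x)+b\,v(y)$. This makes sense for every module and does not involve a dual of $V$. For instance, the coproduct of $S$ is $\Delta\phi=\phi(x_1+x_2)$.

\begin{definition}[Coalgebra complex and van Est maps]
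The \emph{coalgebra complex} of $V$ is the tensor algebra $C=\bigoplus_{k\ge0}S^{\otimes k}$ with the differential
\begin{equation}\label{eq:delta}
\begin{split}
\delta X={}&X(x_2,\dots,x_{k+1})+\sum_{i=1}^k(-1)^iX(x_1,\dots,x_i+x_{i+1},\dots,x_{k+1})\\
&+(-1)^{k+1}X(x_1,\dots,x_k).
\end{split}
\end{equation}
The \emph{van Est maps} $\VE\colon C\to\Lambda V$ and $\VE^{-1}\colon\Lambda V\to C$ are
\begin{align*}
\VE(\phi_1\otimes\dots\otimes\phi_k)&=\pr_V\phi_1\wedge\dots\wedge\pr_V\phi_k,\\
\VE^{-1}(v_1\wedge\dots\wedge v_k)&=\frac1{k!}\sum_{s\in\mathfrak{S}_k}\sign(s)\,v_{s(1)}\otimes\dots\otimes v_{s(k)}.
\end{align*}
\end{definition}

The differential is the graded derivation with $\delta\phi=\one\otimes\phi-\Delta\phi+\phi\otimes\one$ for $\phi\in S$. In particular $\delta\one=\one\otimes\one$ and $\delta\Sr\subseteq\Sr\otimes\Sr$, so the \emph{normalized cochains} $\Cr=\bigoplus_k\Sr^{\otimes k}$ form a dg subalgebra. Cutting a tensor at its first factor $\one$ gives a direct sum of complexes
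\[
C=\Cr\oplus(\Cr\otimes\one\otimes C).
\]
Let $r$ be the projection onto $\Cr$. Let $\kappa$ vanish on $\Cr$, and put $\kappa(Y\otimes\one\otimes Z)=(-1)^{k}\,Y\otimes Z$ for $Y\in\Cr^k$ and $Z\in C$.

\begin{lemma}[Normalization]\label{lem:normal}
We have $\delta\kappa+\kappa\delta=\id-r$.
\end{lemma}
\begin{proof}
Both sides vanish on $\Cr$. On the other summand, $\kappa$ maps
\[
\delta(Y\otimes\one\otimes Z)=\delta Y\otimes\one\otimes Z+(-1)^k\,Y\otimes\one\otimes(\one\otimes Z-\delta Z)
\]
to $Y\otimes\one\otimes Z-(-1)^k\delta(Y\otimes Z)$.
\end{proof}

\subsection{Ordinary and Noncommutative Forms}

The dg algebra $(\Omega,d)$ of \emph{ordinary forms} is the free graded commutative algebra on the complex $W=V\oplus dV$, with $V$ in degree $0$ and a second copy $dV$ in degree $1$. Thus $\Omega^k=\Lambda^kV\otimes S$.

The polynomials $F(y_0,\dots,y_k)\in S^{\otimes(k+1)}$, placed in degree $k$, form a dg algebra under the Alexander--Spanier operations
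\begin{equation}\label{eq:AS}
FG=F(y_0,\dots,y_k)\,G(y_k,\dots,y_{k+\ell}),\qquad
\delta F=\sum_{i=0}^{k+1}(-1)^iF(y_0,\dots,\widehat{y_i},\dots,y_{k+1}).
\end{equation}
The polynomials which vanish whenever two neighbouring arguments are set equal form a dg subalgebra $A$, the algebra of \emph{noncommutative forms}. Note that $A^0=S=\Omega^0$.

\begin{lemma}[Universal property]\label{lem:universal}
Let $(E,d)$ be a dg algebra. Every algebra morphism $g\colon S\to E^0$ extends uniquely to a morphism of dg algebras $A\to E$.
\end{lemma}
\begin{proof}
On all of $S^{\otimes(k+1)}$ put
\[
g(f_0\otimes\dots\otimes f_k)=g(f_0)\,dg(f_1)\cdots dg(f_k).
\]
On tensors, $\delta$ is the alternating sum of all insertions of $\one$. Since $d1=0$, only the insertion in front survives under $g$, and so $g\delta=dg$. For $f\in S$ we have $g(fF)=g(f)g(F)$, and the Leibniz rule then gives $g((\delta f)F)=dg(f)\,g(F)$. Multiplicativity and uniqueness follow once we know that the elements $f$ and $\delta f$ generate $A$. For $F=\sum f_0\otimes\dots\otimes f_k\in A^k$ we have
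\[
\sum f_0\,\delta f_1\cdots\delta f_k
=\sum_{e\in\{0,1\}^k}(-1)^{e_1+\dots+e_k}F(y_0,y_{1-e_1},\dots,y_{k-e_k})=F,
\]
because for $e\ne0$ the first index with $e_i=1$ produces two equal neighbouring arguments.
\end{proof}

\subsection{Translations}

For a module $N$ we write $N[z]=S\otimes N$, using a new variable $z$ for the additional factor, and we extend linear maps by the identity on this factor. If $N$ is a dg algebra then so is $N[z]$, the polynomials in $z$ being central, closed and of degree $0$.

The \emph{translations} $\tau_z\colon\Omega\to\Omega[z]$ and $\tau_z\colon A\to A[z]$ are the morphisms of dg algebras with
\[
\tau_zv=v+v(z)\qquad\text{for }v\in V.
\]
On $A$ this reads $\tau_zF=F(y_0+z,\dots,y_k+z)$. Elements fixed by $\tau_z$ are called \emph{invariant}, and linear maps commuting with $\tau_z$ are called \emph{equivariant}.

\begin{lemma}[Invariant forms]\label{lem:invariant}
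The maps
\[
X\mapsto X_A=X(y_1-y_0,\dots,y_k-y_{k-1})
\qquad\text{and}\qquad
\xi=v_1\wedge\dots\wedge v_k\mapsto\xi_\Omega=dv_1\cdots dv_k
\]
identify the dg algebras $(\Cr,\delta)$ and $(\Lambda V,0)$ with the invariant elements of $A$ and of $\Omega$.
\end{lemma}
\begin{proof}
In the variables $x_i=y_i-y_{i-1}$ and $y=y_k$ we have $A^k=\Cr^k\otimes S$, just as $\Omega^k=\Lambda^kV\otimes S$. In both cases $\tau_z$ only replaces the variable $y$ of the last factor by $y+z$. Setting $z=-y$ shows that the invariant elements are those which do not depend on $y$. For them \eqref{eq:AS} becomes the tensor product and \eqref{eq:delta}.
\end{proof}

\section{The Straight Line Homotopy}\label{sec:line}

We now retract $A$ equivariantly onto $\Omega$ and then pass to invariant elements.

\subsection{Symmetrization}

Let $\pi\colon A\to\Omega$ be the morphism of dg algebras extending the identity of $S$. For the opposite direction, let $w\mapsto\tilde w$ be the cochain map $W\to A$ with $v\mapsto v$ and $dv\mapsto\delta v$. We define $\sigma\colon\Omega\to A$ by
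\begin{equation}\label{eq:sigma}
\sigma(w_1\cdots w_n)=\frac1{n!}\sum_{s\in\mathfrak{S}_n}\pm\,\tilde w_{s(1)}\cdots\tilde w_{s(n)}
\end{equation}
for homogeneous $w_1,\dots,w_n\in W$, where $\pm$ is the Koszul sign. In particular $\sigma(1)=1$.

\begin{lemma}[Symmetrization]\label{lem:sigma}
The maps $\pi$ and $\sigma$ are equivariant cochain maps, and $\pi\sigma=\id$.
\end{lemma}
\begin{proof}
The map $\sigma$ is composed of three cochain maps: the graded symmetrizer with values in $W^{\otimes n}$, the map $W^{\otimes n}\to A^{\otimes n}$, and the multiplication of $A$. Since $\pi\tilde w=w$ and $\Omega$ is graded commutative, we have $\pi\sigma=\id$.

The morphisms $\pi\tau_z$ and $\tau_z\pi$ agree on $V$, hence everywhere by Lemma~\ref{lem:universal}. Finally, $\tau_z$ adds the same central element to $w_i$ and to $\tilde w_i$, namely $v(z)$ if $w_i=v$ and $0$ if $w_i=dv$. Taking central factors out of a symmetrized product leaves the symmetrized product of the remaining factors, as each of their orderings occurs equally often. Expanding \eqref{eq:sigma} multilinearly therefore gives $\tau_z\sigma=\sigma\tau_z$.
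\end{proof}

\subsection{The Homotopy}

Consider the dg algebra $E=\Omega\otimes A$, whose elementary tensors we write as $\omega\boxtimes F$. By Lemma~\ref{lem:sigma} and the Leibniz rule,
\[
\mu\colon E\to A,\qquad\mu(\omega\boxtimes F)=\sigma(\omega)\,F
\]
is a cochain map. Let $E[t,dt]$ be the dg algebra of polynomial forms $a(t)+dt\,b(t)$ on the unit interval with values in $E$. It comes with the evaluations $\ev_0$ and $\ev_1$, which send such a form to $a(0)$ and $a(1)$, and with the integral, which sends it to $\int_0^1b(t)\,dt$. The latter is defined because $\mathbb{Q}\subseteq R$. The fundamental theorem of calculus reads
\begin{equation}\label{eq:FTC}
d\circ\int_0^1+\int_0^1\circ\;d=\ev_1-\ev_0.
\end{equation}
The degree $0$ part of $E[t,dt]$ is commutative. By Lemma~\ref{lem:universal} there is thus a unique morphism of dg algebras
\begin{equation}\label{eq:Phi}
\Phi\colon A\to E[t,dt]\qquad\text{with}\qquad\Phi(v)=(1-t)\,(v\boxtimes1)+t\,(1\boxtimes v)\quad\text{for }v\in V.
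\end{equation}

\begin{theorem}[Straight line homotopy]\label{thm:line}
The map
\begin{equation}\label{eq:h}
h=\mu\circ\int_0^1\circ\;\Phi
\end{equation}
is equivariant and satisfies $\delta h+h\delta=\id-\sigma\pi$.
\end{theorem}
\begin{proof}
We have $\ev_1\Phi(F)=1\boxtimes F$ and $\ev_0\Phi(F)=\pi F\boxtimes1$, since in each case both sides are morphisms of dg algebras which agree on $V$. As $\mu$ and $\Phi$ are cochain maps, \eqref{eq:FTC} gives
\[
(\delta h+h\delta)F=\mu(1\boxtimes F-\pi F\boxtimes1)=F-\sigma\pi F.
\]
Let $\tau_z$ act on $E[t,dt]$ by translating both factors of $E$ and fixing $t$ and $dt$. Then the integral is equivariant, and so is $\mu$ by Lemma~\ref{lem:sigma}. Moreover,
\[
\tau_z\Phi(v)=\Phi(v)+(1-t)\,v(z)+t\,v(z)=\Phi(\tau_zv),
\]
so that $\Phi$ is equivariant by Lemma~\ref{lem:universal}.
\end{proof}

\subsection{Restriction to Invariant Forms}

Equivariant maps preserve invariant elements. By Lemma~\ref{lem:invariant}, $h$ therefore restricts to an operator $\bar h$ on $\Cr$.

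\begin{theorem}[Van Est deformation retract]\label{thm:vanEst}
Let $\Theta=\kappa+\bar hr$. Then $(\VE^{-1},\VE,\Theta)$ is a deformation retract of $(C,\delta)$ onto $(\Lambda V,0)$.
\end{theorem}
\begin{proof}
Since $v_A=\delta v$, formula \eqref{eq:sigma} shows that $\sigma$ restricts to $\VE^{-1}$. On $A^1$ the map $\pi$ takes the differential in $y_1$ and then sets $y_1=y_0$. For $\phi\in\Sr$ it thus sends $\phi_A=\phi(y_1-y_0)$ to $d(\pr_V\phi)$. Being multiplicative, $\pi$ restricts to $\VE$ on $\Cr$. By Lemma~\ref{lem:sigma} and Theorem~\ref{thm:line}, the triple $(\VE^{-1},\VE,\bar h)$ is a deformation retract of $\Cr$ onto $\Lambda V$. On all of $C$ we have $\VE=\VE\circ\,r$, so $\VE$ is a cochain map, and Lemma~\ref{lem:normal} gives
\[
\delta\Theta+\Theta\delta=(\id-r)+(\id-\VE^{-1}\VE)\,r=\id-\VE^{-1}\VE.\qedhere
\]
\end{proof}

\section{Coefficients and Functoriality}\label{sec:coeff}

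\subsection{Forms with Values in a Comodule}

Let $\M$ be a left $S$-comodule. We write its coaction as $L_zm=m_{(-1)}(z)\,m_{(0)}\in\M[z]$, so that the comodule axioms read $L_0=\id$ and $L_zL_{z'}=L_{z+z'}$. The coalgebra complex $C\otimes\M$ and the Chevalley--Eilenberg complex $\Lambda V\otimes\M$ have the differentials
\begin{align*}
\delta_\M(X\otimes m)&=\delta X\otimes m+(-1)^{k+1}X\otimes\pr_+(m_{(-1)})\otimes m_{(0)},\\
\partial_\M(\xi\otimes m)&=(-1)^{k+1}\,\xi\wedge\pr_V(m_{(-1)})\otimes m_{(0)}
\end{align*}
in degree $k$. The differential $\partial_\M$ carries the opposite sign in \cite{DESW24}. Multiplication by $(-1)^k$ in degree $k$ identifies the two conventions.

An element of $A\otimes\M$ or $\Omega\otimes\M$ is called invariant if it is fixed when $\tau_z$ and $L_z$ are applied simultaneously. For $m\in\M$ put $\hat m=L_{-y}m\in S\otimes\M$, an element of degree $0$ in either complex.

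\begin{lemma}[Invariant forms with coefficients]\label{lem:invariantM}
The maps $X\otimes m\mapsto X_A\,\hat m$ and $\xi\otimes m\mapsto\xi_\Omega\,\hat m$ identify the complexes $\Cr\otimes\M$ and $\Lambda V\otimes\M$ with the invariant elements of $(A\otimes\M,\delta\otimes\id)$ and $(\Omega\otimes\M,d\otimes\id)$.
\end{lemma}
\begin{proof}
As in Lemma~\ref{lem:invariant}, write an element as a polynomial $G(y)$ with coefficients in $\Cr^k\otimes\M$ or $\Lambda^kV\otimes\M$. Invariance means $L_zG(y+z)=G(y)$, and setting $z=-y$ gives $G(y)=L_{-y}G(0)$. Conversely, $L_{-y}G_0$ is invariant for every coefficient $G_0$ and takes the value $G_0$ at $y=0$. Both maps are therefore bijections onto the invariant elements. Next,
\[
\delta\hat m=L_{-y_1}m-L_{-y_0}m=L_{-y_1}(m-L_{y_1-y_0}m)=-(\pr_+m_{(-1)})_A\,\widehat{m_{(0)}},
\]
and applying $\pi$ gives $d\hat m=-(\pr_Vm_{(-1)})_\Omega\,\widehat{m_{(0)}}$. The Leibniz rule now yields $\delta_\M$ and $\partial_\M$.
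\end{proof}

The maps $\sigma$, $\pi$ and $h$, tensored with $\id_\M$, preserve invariant elements. We denote the restrictions of the first and the last by $\VE^{-1}_\M$ and $\bar h_\M$.

\begin{theorem}[Van Est deformation retract with coefficients]\label{thm:vanEstM}
Let $\Theta_\M=\kappa\otimes\id+\bar h_\M\circ(r\otimes\id)$. Then $(\VE^{-1}_\M,\VE\otimes\,\id,\Theta_\M)$ is a deformation retract of $(C\otimes\M,\delta_\M)$ onto $(\Lambda V\otimes\M,\partial_\M)$.
\end{theorem}
\begin{proof}
The map $\pi\otimes\id$ sends $X_A\,\hat m$ to $(\VE X)_\Omega\,\hat m$, so it restricts to $\VE\otimes\,\id$. Hence $(\sigma,\pi,h)$ induces the deformation retract $(\VE^{-1}_\M,\VE\otimes\,\id,\bar h_\M)$ of $\Cr\otimes\M$. The complex $C\otimes\M$ is a dg left module over $C$ with subcomplex $\Cr\otimes\M$, so the proof of Lemma~\ref{lem:normal} applies verbatim with $Z\in C\otimes\M$. We conclude as in Theorem~\ref{thm:vanEst}.
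\end{proof}

\subsection{Morphisms and Derivations}

A \emph{morphism} $(R,V,\M)\to(R',V',\M')$ consists of a unital ring morphism and two module morphisms along it which intertwine the coactions. A \emph{derivation} $D$ of $(R,V,\M)$ consists of a derivation of $R$ and two module derivations along it such that their extension to tensor products by the Leibniz rule commutes with the coaction.

\begin{proposition}[Functoriality]\label{prop:natural}
The maps in Theorems~\ref{thm:vanEst} and~\ref{thm:vanEstM} commute with all morphisms and all derivations. In particular, both retracts restrict to the elements fixed by a group of automorphisms, and to those annihilated by a Lie algebra of derivations.
\end{proposition}
\begin{proof}
The maps $\kappa$, $r$, $\pi$, $\sigma$, $\mu$, $\Phi$, the integral and the identifications of invariant elements are given by formulas with rational coefficients which involve no choices. Hence they commute with morphisms. If $D$ is a derivation, then $\id+\varepsilon D$ is a morphism into the extension of scalars to $R[\varepsilon]/(\varepsilon^2)$. The maps belonging to the extended data are the $\varepsilon$-linear extensions of the original ones, and it remains to compare the coefficients of $\varepsilon$.
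\end{proof}

\part{Hochschild Cochains on Manifolds}\label{part:geometry}

From now on $M$ is a smooth manifold with a torsion-free covariant derivative $\nabla$. We apply Part~\ref{part:algebra} to $R=C^\infty(M)$ and $V=\Gamma^\infty(TM)$.

\section{Symbols of Differential Hochschild Cochains}\label{sec:symbols}

The space $\HC^k(M)$ consists of the multidifferential operators $C^\infty(M)^k\to C^\infty(M)$ of finite order. These spaces form a dg algebra under the cup product and the differential
\begin{equation}\label{eq:Hochschild}
\begin{split}
(\delta D)(f_1,\dots,f_{k+1})={}&f_1\,D(f_2,\dots,f_{k+1})+\sum_{i=1}^k(-1)^iD(f_1,\dots,f_if_{i+1},\dots,f_{k+1})\\
&+(-1)^{k+1}D(f_1,\dots,f_k)\,f_{k+1}.
\end{split}
\end{equation}

By the Serre--Swan theorem, taking smooth sections commutes with tensor, symmetric and exterior powers of vector bundles. Thus $C^k$ consists of the finite sums of sections of the bundles $S^{n_1}TM\otimes\dots\otimes S^{n_k}TM$. An element $\phi\in S(T_pM)$ defines a differential operator $\partial_\phi$ with constant coefficients on $T_pM$. With the exponential map of $\nabla$ we put
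\begin{equation}\label{eq:Op}
\Op(\phi_1\otimes\dots\otimes\phi_k)(f_1,\dots,f_k)(p)=\prod_{i=1}^k\partial_{\phi_i(p)}(f_i\circ\exp_p)(0).
\end{equation}
For $v\in T_pM$ we have $\partial_v^n(f\circ\exp_p)(0)=(\nabla^nf)(v,\dots,v)$, and the $n$-th powers of vectors span $S^nT_pM$. Hence \eqref{eq:Op} is the classical symbol calculus by symmetrized covariant derivatives \cite[Chap.~IV, \S9]{Pal65}, which is the one used in \cite{DESW24}.

\begin{proposition}[Symbol calculus]\label{prop:Op}
The map $\Op\colon C\to\HC(M)$ is a $C^\infty(M)$-linear isomorphism of dg algebras.
\end{proposition}
\begin{proof}
Near the zero section $\exp_p(v)$ is smooth in $(p,v)$, and $T_0\exp_p=\id$. In a chart, the chain rule therefore gives
\[
\Op(\partial_{i_1}\vee\dots\vee\partial_{i_n})=\partial_{i_1}\cdots\partial_{i_n}+\text{terms of lower order with smooth coefficients}.
\]
For every $k$ and every bound on the orders, $\Op$ is thus a morphism of vector bundles which is unitriangular in charts, hence an isomorphism. By definition it turns tensor products into cup products. Finally $\Op(\one)f=f$, and the Leibniz rule on $T_pM$ gives $\Op(\phi)(fg)=\Op(\Delta\phi)(f,g)$. So $\Op$ takes \eqref{eq:delta} to \eqref{eq:Hochschild} term by term.
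\end{proof}

\section{The HKR Deformation Retract}\label{sec:HKR}

We transport the three maps of Theorem~\ref{thm:vanEst} by setting
\[
\hkr=\Op\circ\VE^{-1},\qquad
\hkr^{-1}_\nabla=\VE\circ\,(\Op)^{-1},\qquad
\Theta^\nabla=\Op\circ\,\Theta\circ(\Op)^{-1}.
\]
For a vector field $v$ the operator $\Op(v)$ is the derivative along $v$. Thus $\hkr$ is the classical Hochschild--Kostant--Rosenberg map and does not depend on $\nabla$.

\begin{theorem}[HKR theorem with global homotopy]\label{thm:HKR}
Let $M$ be a smooth manifold with a torsion-free covariant derivative $\nabla$.
\begin{enumerate}
\item The triple $(\hkr,\hkr^{-1}_\nabla,\Theta^\nabla)$ is a deformation retract of $(\HC(M),\delta)$ onto $(\Lambda\Gamma^\infty(TM),0)$. That is, the first two maps are cochain maps, and
\[
\hkr^{-1}_\nabla\circ\hkr=\id,\qquad
\delta\Theta^\nabla+\Theta^\nabla\delta=\id-\hkr\circ\hkr^{-1}_\nabla.
\]
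\item In cohomology, $\hkr$ and $\hkr^{-1}_\nabla$ are mutually inverse isomorphisms of graded algebras.
\item All three maps are $C^\infty(M)$-linear. They commute with restriction to open subsets, with diffeomorphisms preserving $\nabla$, and with Lie derivatives along vector fields preserving $\nabla$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part and the linearity follow from Theorem~\ref{thm:vanEst} and Proposition~\ref{prop:Op}. The second part holds because $\VE$ and $\Op$ are multiplicative. An open embedding which preserves the covariant derivatives intertwines the exponential maps near the zero section. Pulling back along it therefore commutes with $\Op$, and it commutes with $\VE^{-1}$, $\VE$ and $\Theta$ by Proposition~\ref{prop:natural}. For a vector field preserving $\nabla$, apply this to its local flow and differentiate at time zero.
\end{proof}

\begin{remark}[Variants]
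By the third part, the retract restricts to the invariant cochains of any Lie group or Lie algebra action preserving $\nabla$. Since $\Theta$ preserves $\Cr$, it also restricts to the cochains vanishing on constants. The theorems of \cite{DESW24} on vector bundles, submanifolds, submersions and foliations combine algebraic retracts with symbol calculi adapted to each situation. Theorems~\ref{thm:vanEst} and~\ref{thm:vanEstM} can take the place of the van Est retracts there. We do not revisit the adapted calculi.
\end{remark}

\appendix

\section{A Closed Formula for the Homotopy}\label{sec:closed}

Let $X=\phi_1\otimes\dots\otimes\phi_k$, where the $\phi_i$ are homogeneous of positive degrees adding up to $n$, and put $v_i=\pr_V\phi_i$. Consider a decomposition $\{1,\dots,k\}=\{j\}\sqcup I\sqcup J$, with $I$ and $J$ listed in increasing order. We write $\sign(j,I,J)$ for the sign of the resulting permutation and set
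\[
v_I=\bigwedge_{i\in I}v_i,\qquad
\phi_J=\bigotimes_{i\in J}\phi_i,\qquad
\ell=|I|,\qquad
q=\ell+|\{i\in J\mid i<j\}|.
\]

\begin{proposition}[Closed formula]
As a polynomial in $y_0,\dots,y_{k-1}$,
\begin{equation}\label{eq:closed}
(\Theta X)_A=\sum_{j,I,J}\sign(j,I,J)\,\frac{\ell!\,(n-\ell-1)!}{n!}\;
v_j\Bigl(y_q-\frac{y_0+\dots+y_\ell}{\ell+1}\Bigr)\cdot\bigl(\VE^{-1}(v_I)\otimes\phi_J\bigr)_A,
\end{equation}
where the dot is the ordinary product of polynomials.
\end{proposition}
\begin{proof}
Let $\phi\in S$ be homogeneous of degree $a\ge1$ and $v=\pr_V\phi$. Then
\[
\Phi(\phi_A)=dt\,(1\boxtimes v-v\boxtimes1)+(1-t)\,(dv\boxtimes1)+t^a\,(1\boxtimes\phi_A).
\]
For $a=1$ this is the differential of \eqref{eq:Phi}. For larger $a$ it follows from $(\phi\vee w)_A=\phi_Aw-w\phi_A$ with $w\in V$, since the first two summands commute with $\Phi(w)$.

Multiply these expressions for $\phi_1,\dots,\phi_k$, taking the first summand at $j$, the second on $I$ and the third on $J$. Reordering gives $\sign(j,I,J)$. The term vanishes unless $\phi_i$ is linear for all $i\in I\cup\{j\}$, and then integration contributes $\int_0^1(1-t)^\ell t^{n-\ell-1}dt=\ell!\,(n-\ell-1)!/n!$. After applying $\mu$, the factor $1\boxtimes v_j$ stands behind $q$ factors of degree one and so contributes $v_j(y_q)$. The factor $v_j\boxtimes1$ is placed by $\sigma$ equally often in each of the first $\ell+1$ positions, and so contributes the mean of $v_j(y_0),\dots,v_j(y_\ell)$.
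\end{proof}

For example $\Theta(v\otimes w)=-\frac12\,v\vee w$, whose differential is the symmetric part of $v\otimes w$. The terms of \eqref{eq:closed} with $I=\emptyset$ remove a linear factor and multiply it into an earlier one. Up to sign, the factor $1/n$ and reversal of the order, their sum is the transpose of the operator from which \cite{DL95,Get24} start. For trivial coefficients we therefore claim novelty only for the proof, not for the operator $\Theta$.

\end{document}
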